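\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\cc}{{\mathfrak{c}}}
\newcommand{\tb}{\tau^{\bullet}}
\newcommand{\ba}{{\mathbf{a}}}

\begin{document}

\title{A short proof of the BGG correspondence\\ for toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof, valid over any field, of Baranovsky's
equivalence between graded modules over a complete intersection and
$A_\infty$-modules over a Clifford algebra with higher products.
\end{abstract}

\section{Introduction}

The subject of this paper is the main result of Baranovsky's article
\cite[Theorem 8]{Ba2}. It extends to toric complete intersections the
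correspondence found by Bernstein, Gelfand and Gelfand for projective spaces
\cite{BGG}, by Kapranov for intersections of quadrics \cite{Ka}, and in
\cite{Ba1} for projective complete intersections. (For recent work on the
ambient toric variety, see \cite{BE}.) One starts with a polynomial ring $S$
graded by an abelian group, and its quotient $S_W$ by a homogeneous regular
sequence $W_1,\ldots,W_m$. The theorem says that two explicit functors
identify a derived category of $S_W$-modules with a derived category of
modules over an $A_\infty$-algebra $E_W$, and that they match the natural
finiteness conditions on the two sides.

The available arguments have three stages. First, $E_W$ is obtained by
homotopy transfer from a DG algebra, and some of its products are computed
from the transfer formulas. The DG algebra is an enveloping algebra in
\cite{Ba2}, a cobar construction in \cite{Ba3}, and, for one equation, the
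endomorphism algebra of a matrix factorization in the work of Dyckerhoff
\cite{Dy} and Smith \cite{Sm}. Next one applies bar-cobar duality, general
forms of which are in \cite{Le}, \cite{LPWZ} and \cite{P}. Finally, the
finiteness conditions are compared using Gulliksen's theorem \cite{Gu} and
the classical BGG correspondence. Our proof needs none of these results.
Apart from textbook facts on derived categories, it uses Koszul complexes,
the linear resolution of the ground field over an exterior algebra, and
Nakayama's lemma.

In Section 2 we build $E_W$ by deforming the exterior product order by order,
as in Gerstenhaber's theory \cite{Ge}. The point is to allow only cochains
with \textit{constant coefficients}. Their complex has cohomology in a single
degree, so there are no obstructions. Moreover, for degree reasons the later
corrections do not change the products of generators, so these need not be
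computed. Invariant cochains are familiar from the Moyal product and from
Drinfeld's twists \cite{Dr}, but we have not seen them used for this purpose.

In Section 3 we prove the correspondence, see Theorem \ref{bgg}, for
\textit{every} deformation of the exterior algebra with the right potential.
This covers both our algebra and that of \cite{Ba2}. The idea that the
potential determines everything is due, for one equation, to Smith \cite{Sm},
whose paper is the closest to ours in spirit and also discusses obstruction
theory. The reduction of an equivalence to one acyclicity statement is the
usual pattern of Koszul duality, cf. \cite{Le}, \cite{Ke}; here it is carried
out directly with finite filtrations. Both finiteness conditions then turn
out to say that one and the same Koszul complex has finite dimensional
cohomology. Section 4 records the geometric consequences.

\section{A deformation of the exterior algebra}

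\subsection{Gradings and signs}

Let $k$ be a field, $V$ a vector space with basis $v_1,\ldots,v_n$, $n\geq1$,
and $x_1,\ldots,x_n$ the dual basis. Let $A$ be an abelian group generated by
$\alpha_1,\ldots,\alpha_n$. We grade $S=k[x_1,\ldots,x_n]$ by
$\deg x_i=\alpha_i$ and assume that all components are finite dimensional.
Fix a regular sequence $W_1,\ldots,W_m$ in $(x_1,\ldots,x_n)^2$, with $W_j$
homogeneous of degree $\beta_j\in A$. Let $U$ have basis $z_1,\ldots,z_m$ and
put
$$
S_W=S/(W_1,\ldots,W_m),\qquad W=\sum_jW_jz_j,\qquad
\Lambda=\Lambda^\bullet(V),\qquad E=\Lambda\otimes k[z].
$$
All spaces are graded by $A\times\Z$. The second component is the
cohomological degree $|\cdot|$, and it alone produces signs. The elements
$x_i$, $v_i$, $z_j$ have bidegrees $(\alpha_i,0)$, $(-\alpha_i,1)$,
$(-\beta_j,2)$. A star denotes the graded dual.

No nonconstant monomial has degree $0$, since its powers would make $S_0$
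infinite dimensional. So $0$ is not in the convex hull of the $\alpha_i$ in
$A\otimes\mathbb{Q}$, and there is a homomorphism $A\to\Z$ which is positive
on every $\alpha_i$. We fix one and call its values \textit{weights}.

We write $A_\infty$-structures on shifted spaces, and put $\|a\|=|a|-1$. A
\textit{cochain} on a graded space $X$ is a linear map
$f:\bigoplus_{r\geq1}X[1]^{\otimes r}\to X[1]$. Set
\begin{equation}\label{hat}
\widehat f(a_1,\ldots,a_r)=\sum_{0\leq i<j\leq r}
(-1)^{|f|(\|a_1\|+\ldots+\|a_i\|)}
\big(a_1,\ldots,a_i,f(a_{i+1},\ldots,a_j),a_{j+1},\ldots,a_r\big)
\end{equation}
and $[f,g]=f\widehat g-(-1)^{|f||g|}g\widehat f$. The operator attached by
\eqref{hat} to $[f,g]$ is the graded commutator of $\widehat f$ and
$\widehat g$. For odd $f$ the operator attached to $f\widehat f$ is
$\widehat f^{\,2}$, and therefore
\begin{equation}\label{bianchi}
[f,f\widehat f\,]=0 .
\end{equation}
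An $A_\infty$-structure is a cochain $b$ of bidegree $(0,1)$ with
$b\widehat b=0$. Its binary product is $\mu_2(a,a')=(-1)^{\|a\|}b(a,a')$. It
is \textit{strictly unital} if $b(a,1)=(-1)^{\|a\|}a$, $b(1,a)=-a$, and $b$
vanishes on all other tuples containing $1$. An example is
$b^0(a,a')=(-1)^{\|a\|}a\wedge a'$ on $\Lambda$.

\subsection{Cochains with constant coefficients}

Let $\iota_i$ be the contraction with $x_i$, an odd derivation of $\Lambda$.
A cochain $f$ on $\Lambda$ has \textit{constant coefficients} if
$$
\iota_if=(-1)^{|f|}f\,\widehat{\iota_i}\qquad\textrm{for all } i,
$$
that is, if $[\iota_i,f]=0$. For $b^0$ this is the Leibniz rule. Denote by
$\cc$ the space of cochains with constant coefficients which have finitely
many nonzero components and are normalized, i.e. vanish when one of the
arguments is $1$.

\begin{lemma}\label{constant}
The space $\cc$ is closed under $(f,g)\mapsto f\widehat g$ and under the
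differential $[b^0,\cdot\,]$. One has $\cc^q=0$ for $q\geq0$ and $H^q(\cc)=0$
for $q\leq-2$. Restriction to arguments in $V$ identifies $\cc^{-1}$ with
$\bigoplus_{r\geq1}(V^*)^{\otimes r}$.
\end{lemma}
\textit{Proof.} If $g$ has constant coefficients, then $\widehat g$ commutes
with each $\widehat{\iota_i}$ in the graded sense. Hence $f\widehat g$ has
constant coefficients when $f$ and $g$ do. Normalized cochains are preserved
by this operation and by the Hochschild differential $[b^0,\cdot\,]$. This
proves the first claim.

Let $\varepsilon:\Lambda\to k$ be the constant term and $\Lambda^+$ its
kernel. The operators $\widehat{\iota_i}$ make $(\Lambda/k)[1]^{\otimes r}$ a
module over $\Lambda^\bullet(V^*)$, and the $r$-th component of an element of
$\cc$ is a module map from it to $\Lambda[1]$. By means of $\varepsilon$, the
module $\Lambda$ is the coinduced module $Hom_k(\Lambda^\bullet(V^*),k)$.
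Consequently $f\mapsto\varepsilon f$ is a bijection
$$
\cc\;\simeq\;\bigoplus_{r\geq1}Hom_k\big(\Lambda^+[1]^{\otimes r},k\big).
$$
Since $\|1\|=-1$, it takes $\cc^q$ to the forms on tuples with
$\sum\|a_i\|=-1-q$. On $\Lambda^+$ we have $\|a\|\geq0$, with equality only
on $V$. This describes $\cc^q$ for $q\geq-1$.

On arguments from $\Lambda^+$ the cochain $b^0\widehat f$ takes values in
$\Lambda^+$, so $\varepsilon[b^0,f]=\pm(\varepsilon f)\widehat{b^0}$. Thus
$\cc$ is the standard normalized complex computing $Ext^r_\Lambda(k,k)$ for
$r\geq1$. Now $k$ has a linear free resolution over $\Lambda$, the tensor
product of the resolutions
$\ldots\stackrel{v_i}\to\Lambda^\bullet(kv_i)\stackrel{v_i}\to
\Lambda^\bullet(kv_i)$. So $Ext^r$ is carried by the tuples with
$\sum|a_i|=r$, which means $q=-1$. $\square$

\subsection{The $A_\infty$-algebra $E_W$}

Put $\tau=\sum_ix_iv_i$ and $\tb=\sum_{r\geq0}\tau^{\otimes r}$. When $\tb$
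appears among the arguments of a map, we expand multilinearly and treat the
$x_i$ as commuting scalars. No signs arise, because $\|v_i\|=0$.

A \textit{$W$-deformation} is an $A_\infty$-structure $b$ on $E$ such that
\begin{enumerate}
\item[(E1)] $b$ is strictly unital, $k[z]$-multilinear, and has zero
differential;
\item[(E2)] $b\equiv b^0$ modulo $(z_1,\ldots,z_m)$;
\item[(E3)] $b(\tb)=W$.
\end{enumerate}

\begin{prop}\label{exist}
A $W$-deformation exists.
\end{prop}
\textit{Proof.} We look for $b=b^0+b^1+b^2+\ldots$, where for $p\geq1$ the
term $b^p\in\cc^{1-2p}\otimes Sym^p(U)$ has $A$-degree zero and only has
components of arity at least two. Such a sum is finite on each tuple of
arguments, and it satisfies (E1) and (E2).

Lift each $W_j$ to a noncommutative polynomial of degree $\beta_j$, for
instance by ordering the variables in each monomial. By Lemma \ref{constant}
this lift of $W$ is an element $b^1\in\cc^{-1}\otimes U$, and $[b^0,b^1]=0$
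because $\cc^0=0$.

Let $p\geq2$, and suppose that $f=b^0+\ldots+b^{p-1}$ satisfies
$f\widehat f\equiv0$ modulo $(z)^p$. The part of $f\widehat f$ of degree $p$
in $z$ is
$$
o=\sum_{0<q<p}b^q\,\widehat{b^{p-q}}\;\in\;\cc^{2-2p}\otimes Sym^p(U),
$$
and $[b^0,o]=0$ by \eqref{bianchi}. As $2-2p\leq-2$, the lemma provides $b^p$
with $[b^0,b^p]=-o$. The differential preserves the $A$-degree and raises the
arity by one, while $o$ has arity at least three. So $b^p$ can be chosen of
the required form. By induction we obtain $b$ with $b\widehat b=0$.

On arguments from $V$ the term $b^p$ takes values in
$\Lambda^{2-2p}\otimes Sym^p(U)$, which is zero for $p\geq2$. Hence
$b(\tb)=\tau\wedge\tau+b^1(\tb)=W$. $\square$

\bigskip
\noindent
For any $W$-deformation, $(E,\mu_2)$ is the Clifford algebra over $k[z]$ of
the quadratic part of $W$. Indeed, the Clifford relations are the quadratic
part of (E3), and the ordered products of the $v_i$ form a $k[z]$-basis by
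(E2). In characteristic zero we may take the symmetric lift of $W$. Then
$b(v_{i_1},\ldots,v_{i_r})=\frac1{r!}\partial_{i_1}\ldots\partial_{i_r}W(0)$
for $r\geq3$, and our algebra has all the properties listed in
\cite[Proposition 4]{Ba2}.

\bigskip
\noindent
\textbf{Remark.} The algebra constructed in \cite{Ba2}, in characteristic
zero, is itself a $W$-deformation. This is recorded in Proposition 4 and
Section 3.4 there, but it can also be seen without summing over trees. That
algebra is defined by transfer from the enveloping algebra $\mathcal U$ of a
DG Lie algebra with $V\oplus(Sym^{\geq1}(V^*)\otimes U)$ in degree one and
$S\otimes U$ in degree two. In $\mathcal U$ one has
$$
\delta(v+f)=D_vW-f,\qquad (v+f)^2=D_vf,
$$
where $D_v$ kills constants and equals $\frac1r\partial_v$ on $Sym^r(V^*)$.
The contraction used is unital and $k[z]$-linear, and it induces the trivial
contraction on the common quotient $\Lambda$ of $\mathcal U$ and $E$. So the
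transferred structure and the accompanying $A_\infty$-morphism
$\phi:\mathcal U\to E$ are strictly unital and $k[z]$-multilinear, and they
induce $b^0$ and the identity on $\Lambda$. The transferred differential is
zero as $W$ has no linear terms. This gives (E1) and (E2). For $v\in V$ put
$t=v+\sum_{r\geq1}\big(D_v^rW-D_v^rW(0)\big)$. Then
$$
\delta t+t^2=\sum_{r\geq1}D_v^rW(0)=W(v)\in U .
$$
Also $\phi(t^\bullet)=v$, because $E^1=V$ injects into $\Lambda$. The
identity for a morphism now reads
$b(v^\bullet)=\phi(t^\bullet,W(v),t^\bullet)=W(v)$, which is (E3).

\bigskip
\noindent
\textbf{Notation.} Below, $E_W$ is the space $E$ with an arbitrary
$W$-deformation $b$.

\section{The equivalence of derived categories}

\subsection{Modules and a pair of functors}

Put $T=\bigoplus_{r\geq0}E[1]^{\otimes r}$ and write $\ba=(a_1,\ldots,a_r)$
for a tuple in $T$. An \textit{$E_W$-module} is a space $M$ with a map
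$b:M[1]\otimes T\to M[1]$ of bidegree $(0,1)$ such that $b\widehat b=0$. Here
$\widehat b$ is given by \eqref{hat}, with the first entry in $M$. Modules
are strictly unital: $b(u,1)=(-1)^{\|u\|}u$, and $b(u,\ba)=0$ if $r\geq2$ and
some $a_i=1$. Maps $f:M[1]\otimes T\to M'[1]$ are composed by the rule
$$
(g\circ f)(u,\ba)=\sum_{i=0}^r g\big(f(u,a_1,\ldots,a_i),a_{i+1},\ldots,a_r\big).
$$
A \textit{morphism} is such a map of bidegree $(0,0)$ with
$b\circ f=f\widehat b$. It is a quasi-isomorphism if its component
$f_1:M\to M'$ is one. Two morphisms are \textit{homotopic} if they differ by
$b\circ h+h\widehat b$ with $h$ of bidegree $(0,-1)$. Morphisms and
homotopies are required to vanish when some $a_i=1$.

Let $\mathcal A\subset A\times\Z$ be the monoid generated by all
$(-\alpha_i,0)$ and $(-\alpha_i,1)$. It generates $A\times\Z$ as a group, so
any two of its translates lie in a third. Following \cite{Ba2}, let
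$C^\clubsuit(S_W)$ and $C^\clubsuit(E_W)$ be the categories of those
complexes of graded $S_W$-modules, resp. $E_W$-modules, whose bidegrees lie
in a translate of $\mathcal A$. Their localizations at quasi-isomorphisms are
$D^\clubsuit(S_W)$ and $D^\clubsuit(E_W)$. Homotopic morphisms become equal
there, by the usual mapping cylinder argument.

The weights of any object of these categories are bounded above. For this
reason all filtrations below are finite in each weight. So a filtered chain
map is a quasi-isomorphism whenever its associated graded map is one.

Let $C=S_W^*$. This is the submodule of $S^*$ killed by all $W_j$. Its
weights are nonpositive, and its part of weight zero is spanned by the
functional $1^*$. The bidegrees of $C$ and $E$ lie in $\mathcal A$; for $z_j$
this holds because $W_j$ has no linear terms.

For $M$ in $C^\clubsuit(E_W)$ and a morphism $f$, define
$$
\G(M)=M\otimes C,\qquad d(u\otimes c)=b(u,\tb)\otimes c,\qquad
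\G(f)(u\otimes c)=f(u,\tb)\otimes c ,
$$
where the coefficients $x_i$ act on $c$. For $N$ in $C^\clubsuit(S_W)$ define
$$
\F(N)=N\otimes E,\qquad b(y\otimes e,\ba)=(-1)^{|y|}\,y\otimes b(\tb,e,\ba),
$$
where the $x_i$ act on $y$, and the term $dy\otimes e$ is added when $\ba$ is
empty. A chain map $g$ is sent to the strict morphism $g\otimes1$. The sums
are finite since the $x_i$ raise weights.

To check these definitions, evaluate the identities for $M$ and $f$ on
$(u,\tb)$, and the identity for $E_W$ on $(\tb,e,\ba)$. By (E3), the terms in
which the inner $b$ is applied to copies of $\tau$ alone add up to a
combination of the $W_j$, which acts by zero. The remaining terms say that
$d^2=0$, that $\G(f)$ is a chain map, and that $\F(N)$ is a module; the terms
with $dy$ cancel because of the sign $(-1)^{|y|}$. Strict unitality of
$\F(N)$ follows from (E1). We have obtained functors
$$
\F:C^\clubsuit(S_W)\to C^\clubsuit(E_W),\qquad
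\G:C^\clubsuit(E_W)\to C^\clubsuit(S_W),
$$
which commute with shifts and cones. They are the functors of
\cite[Section 3.2]{Ba2}. (The formula printed there for the action on $\F(N)$
omits the insertions of $\tau$, which the module identity requires.)

\begin{lemma}\label{qis}
Both functors preserve quasi-isomorphisms. If $\G(f)$ is a quasi-isomorphism,
then so is $f$.
\end{lemma}
\textit{Proof.} Filter $\F(N)$ by the weight of the factor $N$, and $\G(M)$
by the weight of the factor $C$. This removes all terms containing $\tau$, so
the associated graded maps of $\F(g)$ and $\G(f)$ are $g\otimes1_E$ and
$f_1\otimes1_C$. The first claim follows.

Suppose that the cone $K$ of $f_1$ is not acyclic, and let $w$ be the largest
weight in which it has cohomology. The weight $w$ part of the cone of $\G(f)$
has a finite filtration with quotients $K_{w+p}\otimes C_{-p}$, $p\geq0$,
where the subscripts are weights. All of them are acyclic except $K_w$. So
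the cone of $\G(f)$ is not acyclic. $\square$

\subsection{A resolution of the residue field}

The next lemma is the only place where we use that $W_1,\ldots,W_m$ is a
regular sequence. It is a dual form of Tate's resolution \cite{T}. The matrix
factorization in its proof is that of Cho, Hong and Lau \cite{CHL}.

\begin{lemma}\label{tate}
The map $k\to\G(E_W)$, $1\mapsto1\otimes1^*$, is a quasi-isomorphism.
\end{lemma}
\textit{Proof.} The formula $d(e\otimes c)=b(e,\tb)\otimes c$ defines an
$S[z]$-linear operator on $E\otimes S^*$. By (E3) and (E1),
$$
d^2(e\otimes c)=-(-1)^{\|e\|}\,b(e,\tb,W,\tb)\otimes c=-W\cdot(e\otimes c).
$$
Take odd variables $\xi_j$ of bidegree $(-\beta_j,1)$, anticommuting with
$d$, and put
$$
X=\Lambda^\bullet(\xi_1,\ldots,\xi_m)\otimes E\otimes S^*,\qquad
d_X=d+\sum_jW_j\xi_j+\sum_jz_j\frac{\partial}{\partial\xi_j}.
$$
Then $d_X^2=-W+W=0$, and $\G(E_W)=1\otimes E\otimes C$ is a subcomplex of
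$X$. Each weight component of $X$ is finite dimensional. We filter $X$ in two
ways.

First filter by the cohomological degree of the factor $E$. Only
$\sum W_j\xi_j$ survives, and we get $E$ tensored with the dual of the Koszul
resolution of $S_W$ over $S$. The cohomology is $E\otimes C$. Hence
$\G(E_W)\to X$ is a quasi-isomorphism.

Next filter by the total polynomial degree in $\xi$ and $z$. By (E2), what
survives is $b^0(\cdot,\tau)+\sum z_j\,\partial/\partial\xi_j$. We get the
tensor product of $\Lambda\otimes S^*$, the dual of the Koszul resolution of
$k$ over $S$, with $\Lambda^\bullet(\xi)\otimes k[z]$, the Koszul resolution
of $k$ over $k[z]$. Hence $k\to X$ is a quasi-isomorphism too. $\square$

\subsection{The unit and the counit}

Let $\{s_i\}$ be a homogeneous basis of $S_W$ containing $1$, and $\{s_i^*\}$
the dual basis of $C$. Define
$$
\eta_N:N\to\G\F(N),\qquad\eta_N(y)=\sum_is_iy\otimes1\otimes s_i^* .
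$$
For $x\in S_W$ we have $\sum xs_iy\otimes s_i^*=\sum s_iy\otimes xs_i^*$, as
both sides represent the map $s\mapsto xsy$. So $\eta_N$ is $S_W$-linear. It
is a chain map for the same reason, since the only nonzero terms of
$b(\tb,1,\tb)$ are $b(\tau,1)=\tau$ and $b(1,\tau)=-\tau$. It is clearly
natural in $N$.

For any map $f:M[1]\otimes T\to M'[1]$ define
$f^\flat:\F\G(M)[1]\otimes T\to M'[1]$ by
$$
f^\flat(u\otimes c\otimes e,\ba)=(-1)^{\|u\|}\big\langle f(u,\tb,e,\ba),c\big\rangle,
$$
where $c$ is evaluated on the coefficients. Put $\psi_M=b^\flat$. We claim
that
\begin{equation}\label{flat}
(f\widehat b)^\flat=f\circ\psi_M-f^\flat\,\widehat b .
\end{equation}
To see this, sort the terms of $\widehat b(u,\tb,e,\ba)$ by the block to
which $b$ is applied. Blocks containing both $u$ and $e$ give $f\circ\psi_M$.
Blocks inside $\tb$ give zero by (E3). There remain the blocks containing $u$
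but not $e$, those containing $e$ but not $u$, and those inside $\ba$. They
match the three kinds of terms of $\widehat b(u\otimes c\otimes e,\ba)$,
which come from the differential of $\G(M)$, from $b(\tb,e,\ldots)$, and from
blocks inside $\ba$. In each case the sign is reversed, because respectively
$\|b(u,\tb)\|=\|u\|+1$, $|u\otimes c|=\|u\|+1$ and
$\|u\otimes c\otimes e\|=\|u\|+\|e\|+1$. This proves \eqref{flat}.

For $f=b$, equation \eqref{flat} says that $\psi_M:\F\G(M)\to M$ is a
morphism. If $f:M\to M'$ is a morphism, the left side of \eqref{flat} is
$(b\circ f)^\flat=\psi_{M'}\circ\F\G(f)+b\circ f^\flat$, and so
$$
f\circ\psi_M-\psi_{M'}\circ\F\G(f)=b\circ f^\flat+f^\flat\,\widehat b .
$$
Both $\psi_M$ and $f^\flat$ vanish when some $a_i=1$. Thus $\psi$ is natural
up to homotopy.

\begin{prop}\label{unit}
The maps $\eta_N$ and $\psi_M$ are quasi-isomorphisms.
\end{prop}
\textit{Proof.} Filter $N$ and $\G\F(N)=N\otimes E\otimes C$ by the weight of
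$N$. The associated graded map of $\eta_N$ is the tensor product of the
complex $N$ with the map of Lemma \ref{tate}. So $\eta_N$ is a
quasi-isomorphism. By strict unitality,
$$
\G(\psi_M)\,\eta_{\G(M)}(u\otimes c)=\sum_i\langle1,s_ic\rangle\,u\otimes s_i^*
=u\otimes c .
$$
Hence $\G(\psi_M)$ is a quasi-isomorphism, and by Lemma \ref{qis} so is
$\psi_M$. $\square$

\subsection{Finiteness and the correspondence}

Let $P=k[t_1,\ldots,t_l]$ be a bigraded polynomial ring on variables of even
cohomological degree, and $X$ a DG module over it. The Koszul complex
$K(t;X)$ is obtained from $X$ by taking in turn the cones of
$t_1,\ldots,t_l$. We write $H$ for total cohomology. The following fact is
standard.

\begin{lemma}\label{nak}
Suppose that the $t_i$ have positive weights and the weights of $X$ are
bounded below, or that they have negative weights and the weights of $X$ are
bounded above. Then $H(X)$ is finitely generated over $P$ if and only if
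$H(K(t;X))$ is finite dimensional.
\end{lemma}
\textit{Proof.} For the cone $X'$ of $t_i$ on $X$ there is, up to a shift of
the last term, an exact sequence
$$
0\to H(X)/t_iH(X)\to H(X')\to Ker\big(t_i|_{H(X)}\big)\to0 .
$$
If $H(X)$ is finitely generated then so is $H(X')$, since $P$ is noetherian.
Conversely, if $H(X')$ is finitely generated then so is $H(X)/t_iH(X)$, and
hence so is $H(X)$, by the graded Nakayama lemma. By iteration, $H(X)$ is
finitely generated if and only if $H(K(t;X))$ is. The latter module is killed
by all $t_i$. $\square$

\bigskip
\noindent
Let $D^b(S_W)$ be the bounded derived category of finitely generated graded
$S_W$-modules. If $Q$ is a bounded complex of such modules, then $Q^*$ lies
in $C^\clubsuit(S_W)$. Let $D^b(E_W)\subset D^\clubsuit(E_W)$ be the full
subcategory of those $M$ for which $H(M)$ is finitely generated over
$(E,\mu_2)$.

\begin{theorem}\label{bgg}
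For every $W$-deformation $E_W$, the functors $\F$ and $\G$ induce mutually
inverse exact equivalences
$$
D^\clubsuit(S_W)\simeq D^\clubsuit(E_W).
$$
The functor $Q\mapsto Q^*$ embeds $D^b(S_W)^{opp}$ in $D^\clubsuit(S_W)$ as a
full subcategory, and $\F$, $\G$ restrict to equivalences
$$
D^b(S_W)^{opp}\simeq D^b(E_W).
$$
\end{theorem}
\textit{Proof.} The functors descend to the derived categories by Lemma
\ref{qis}. There $\eta$ and $\psi$ are natural, and they are isomorphisms by
Proposition \ref{unit}. This is the first assertion.

The graded module $C$ is injective and $S_W$ is noetherian. So $\eta_N$
resolves $N$, inside $C^\clubsuit(S_W)$, by a bounded below complex of
injectives. Therefore $D^\clubsuit(S_W)$ is a full subcategory of the derived
category of all graded $S_W$-modules. In that category, $D^b(S_W)$ is the
full subcategory of complexes with finitely generated total cohomology, and
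$*$ is a duality on complexes whose cohomology is finite dimensional in each
bidegree. Thus $Q\mapsto Q^*$ identifies $D^b(S_W)^{opp}$ with the full
subcategory of those $N$ in $D^\clubsuit(S_W)$ for which $H(N^*)$ is finitely
generated over $S$.

By (E1), $\F(N)$ is a DG module over $k[z]$, and the resulting action on
$H(\F(N))$ is the restriction of the action of $(E,\mu_2)$. Since $E$ is
finite over $k[z]$, Lemma \ref{nak} shows that $\F(N)$ lies in $D^b(E_W)$ if
and only if $K(z;\F(N))$ has finite dimensional cohomology. The module
underlying $\F(N)$ is free over $k[z]$. Using (E2), we get a
quasi-isomorphism
$$
K(z;\F(N))\to\F(N)/(z)\F(N)=
\Big(N\otimes\Lambda,\;d_N\pm\sum_ix_i\otimes(v_i\wedge\cdot\,)\Big).
$$
Up to a shift, the graded dual of the right side is $K(x;N^*)$. By Lemma
\ref{nak} again, its cohomology is finite dimensional if and only if $H(N^*)$
is finitely generated over $S$. So the two subcategories correspond under
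$\F$. $\square$

\bigskip
\noindent
\textbf{Remark.} The last paragraph takes the place of Gulliksen's theorem
\cite{Gu} and of its converse, for which see \cite{AGP}. Reduction modulo $z$
is already used in \cite{Ba2} for one of the two implications.

\section{Toric complete intersections and singularities}

Let $S$ be the homogeneous coordinate ring of a complete toric variety, $A$
its divisor class group and $B\subset S$ the irrelevant ideal, cf. \cite{C}.
The graded components of $S$ are finite dimensional, so Theorem \ref{bgg}
applies. Put $Z=Spec\,S_W$, and let $\mathbb Y$ be the quotient stack of
$Z\setminus V(B)$ by the diagonalizable group with character group $A$. As
usual, $D^b(\mathbb Y)$ is the quotient of $D^b(S_W)$ by the complexes whose
cohomology is killed by a power of $B$. The graded category of singularities
$D_{sg}(Z)$ is the quotient of $D^b(S_W)$ by the perfect complexes.

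Denote by $\langle M\rangle$ the thick subcategory generated by the
$A$-shifts of $M$. Let $\mathcal T\subset D^b(E_W)$ consist of those $M$ for
which $H(\G(M))$ is killed by a power of $B$.

\begin{corr}
There are equivalences
$$
D^b(\mathbb Y)^{opp}\simeq D^b(E_W)/\mathcal T,\qquad
D_{sg}(Z)^{opp}\simeq D^b(E_W)/\langle k\rangle .
$$
If $Z\cap V(B)$ is supported at the origin, then
$\mathcal T=\langle E_W\rangle$.
\end{corr}
\textit{Proof.} A graded module and its dual have the same annihilator, which
gives the first equivalence. The second holds because $\G(k)=S_W^*$ and the
perfect complexes form $\langle S_W\rangle$. Finally, the complexes with
cohomology of finite length form $\langle k\rangle\subset D^b(S_W)$, and
$\F(k)=E_W$. $\square$

\bigskip
\noindent
\textbf{Remark.} In \cite[Proposition 10]{Ba2} certain finite dimensional
modules are given as generators of $\mathcal T$. For $m\geq1$ they do not
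suffice, since $\mathcal T$ contains $E_W$, whose cohomology is infinite
dimensional. This is why we describe $\mathcal T$ differently.

\begin{thebibliography}{LPWZ}

\bibitem[AGP]{AGP} Avramov, L.; Gasharov, V.; Peeva, I.: Complete
intersection dimension, \textit{Publ. Math. IH\'ES} \textbf{86} (1997),
67--114.

\bibitem[Ba1]{Ba1} Baranovsky, V.: BGG correspondence for projective complete
intersections, \textit{Internat. Math. Res. Notices} (2005), no. 45,
2759--2774.

\bibitem[Ba2]{Ba2} Baranovsky, V.: BGG correspondence for toric complete
intersections, arXiv:0706.1398.

\bibitem[Ba3]{Ba3} Baranovsky, V.: A universal enveloping for
$L_\infty$-algebras, arXiv:0706.1396.

\bibitem[BE]{BE} Brown, M. K.; Erman, D.: Koszul duality for toric varieties,
arXiv:2612.41571.

\bibitem[BGG]{BGG} Bernstein, I. N.; Gelfand, I. M.; Gelfand, S. I.:
Algebraic vector bundles on $P^n$ and problems of linear algebra,
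\textit{Functional Anal. Appl.} \textbf{12} (1978), 212--214.

\bibitem[C]{C} Cox, D.: The homogeneous coordinate ring of a toric variety,
\textit{J. Algebraic Geom.} \textbf{4} (1995), 17--50.

\bibitem[CHL]{CHL} Cho, C.-H.; Hong, H.; Lau, S.-C.: Localized mirror functor
for Lagrangian immersions, and homological mirror symmetry for
$\mathbb{P}^1_{a,b,c}$, \textit{J. Differential Geom.} \textbf{106} (2017),
45--126.

\bibitem[Dr]{Dr} Drinfeld, V. G.: On constant quasiclassical solutions of the
Yang-Baxter quantum equation, \textit{Soviet Math. Dokl.} \textbf{28} (1983),
667--671.

\bibitem[Dy]{Dy} Dyckerhoff, T.: Compact generators in categories of matrix
factorizations, \textit{Duke Math. J.} \textbf{159} (2011), 223--274.

\bibitem[Ge]{Ge} Gerstenhaber, M.: On the deformation of rings and algebras,
\textit{Ann. of Math.} \textbf{79} (1964), 59--103.

\bibitem[Gu]{Gu} Gulliksen, T. H.: A change of ring theorem with applications
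to Poincar\'e series and intersection multiplicity, \textit{Math. Scand.}
\textbf{34} (1974), 167--183.

\bibitem[Ka]{Ka} Kapranov, M.: On the derived category and $K$-functor of
coherent sheaves on intersections of quadrics, \textit{Math. USSR-Izv.}
\textbf{32} (1989), 191--204.

\bibitem[Ke]{Ke} Keller, B.: A-infinity algebras, modules and functor
categories, arXiv:math/0510508.

\bibitem[Le]{Le} Lef\`evre-Hasegawa, K.: Sur les A-infini cat\'egories,
arXiv:math/0310337.

\bibitem[LPWZ]{LPWZ} Lu, D.-M.; Palmieri, J. H.; Wu, Q.-S.; Zhang, J. J.:
Koszul equivalences in $A_\infty$-algebras, arXiv:0710.5492.

\bibitem[P]{P} Positselski, L.: Two kinds of derived categories, Koszul
duality, and comodule-contramodule correspondence, arXiv:0905.2621.

\bibitem[Sm]{Sm} Smith, J.: Superfiltered $A_\infty$-deformations of the
exterior algebra, and local mirror symmetry, arXiv:1910.01096.

\bibitem[T]{T} Tate, J.: Homology of Noetherian rings and local rings,
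\textit{Illinois J. Math.} \textbf{1} (1957), 14--27.

\end{thebibliography}
\end{document}
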